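\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\Ps}{\mathcal{P}_s}
\newcommand{\Mn}{\mathcal{M}_n}
\newcommand{\de}{\,\mathrm{d}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Fractional denoising: high fidelity by counting jumps]{High fidelity in fractional total variation denoising by counting jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49Q20, 94A08}
\keywords{Fractional perimeter, fractional total variation, image denoising, almost minimizers}

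\begin{document}

\begin{abstract}
Bessas proved that a set $E$ with compact $C^{1,1}$ boundary is the only minimizer of $U\mapsto\Ps(U)+\Lambda|E\Delta U|$ when $\Lambda$ is large, where $\Ps$ is the fractional perimeter. We give a short, self-contained proof, which consists in counting the jumps of binary sequences along arithmetic progressions. It also applies to $C^{1,\alpha}$ boundaries with $\alpha>s$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $s\in(0,1)$, $\Lambda>0$ and $f\in L^1(\R^n)$, and consider the problem
\begin{equation}\label{eq:P}
\min_{u\in W^{s,1}(\R^n)}\ \frac12\int_{\R^n}\int_{\R^n}\frac{|u(x)-u(y)|}{|x-y|^{n+s}}\de x\de y+\Lambda\int_{\R^n}|u-f|\de x. \tag{$P$}
\end{equation}
In image processing, $f$ is an observed picture, a minimizer is a denoised version of it, and the \emph{fidelity} $\Lambda$ is the price paid for altering $f$. The problem was studied by Bessas \cite{Bes}. It is a nonlocal counterpart of the model of Chan and Esedo\={g}lu \cite{CE}, itself a variant of that of Rudin, Osher and Fatemi \cite{ROF}. On characteristic functions, \eqref{eq:P} becomes
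\begin{equation}\label{eq:GP}
\min_{U\in\Mn}\ \Ps(U)+\Lambda|E\Delta U|. \tag{$GP$}
\end{equation}
Here $\Mn$ is the class of measurable subsets of $\R^n$, and
\[
\Ps(U):=\int_U\int_{U^c}\frac{\de x\de y}{|x-y|^{n+s}}
\]
is the fractional perimeter of \cite{CRS}.

Our purpose is to give a simpler proof of the key theorem of \cite{Bes}, according to which a regular shape is left untouched at high fidelity.

\begin{thm}[{\cite[Theorems 1.1 and 4.5]{Bes}}; cf.\ Theorem \ref{thm:main}]\label{thm:intro}
Suppose that $E\subseteq\R^n$ has $C^{1,1}$ boundary and that one of $E$, $E^c$ is bounded. For each $s\in(0,1)$ there is $\Lambda(E,s)>0$ such that, whenever $\Lambda\ge\Lambda(E,s)$,
\[
\Ps(E)-\Ps(U)\le\Lambda|E\Delta U|\qquad\text{for all }U\in\Mn,
\]
and $E$ is the only solution of \eqref{eq:GP}, up to null sets.
\end{thm}

For the classical perimeter the inequality follows from the divergence theorem, see \cite[Lemma 4.1]{AFM}. The fractional proof in \cite{Bes} is considerably longer. It obtains minimizers by compactness, passes between \eqref{eq:P} and \eqref{eq:GP} to construct minimal and maximal solutions, and proves a comparison principle for them. It then solves the problem for balls by the fractional isoperimetric inequality and uses balls as barriers. Bessas and Stefani \cite{BS} extended the result to more general kernels, in a theory that again includes extremal solutions, comparison and the isoperimetric properties of balls.

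Differences of nonlocal perimeters can also be estimated by foliations and calibrations; see \cite{CMP}, \cite[Section 3]{Cab}, \cite{Pag} and, recently, \cite{NP}. To reach Theorem \ref{thm:intro} by that route, one has to construct a foliation, bound the principal value integrals that define the curvature of its leaves, and deal with the region where it degenerates.

We use none of these tools. The fractional perimeter is an integral, over arithmetic progressions $x+h\Z$, of the number of jumps of a binary sequence. The only way to reduce the number of jumps is to overwrite an entire run of equal digits. This saves at most two jumps, that is, $2/N$ per digit if the run has length $N$. If $E$ and $E^c$ are unions of balls of a fixed radius, the runs are long except in almost tangential directions, and these contribute a convergent integral because $s<1$. The whole proof rests on the triangle inequality and Tonelli's theorem.

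The ingredients have precedents. The discrete one-dimensional model with $L^1$ fidelity goes back to Alliney \cite{All}, and Lemma \ref{lem:discrete} is a weighted form of the familiar fact that this model removes only short runs. Gobbino \cite{Gob} analysed nonlocal energies through finite differences along arithmetic progressions. Loss and Sloane \cite{LS} proved fractional Hardy inequalities by averaging one-dimensional estimates over directions. What we add is the combination of these ideas in Proposition \ref{prop:weighted}, which we have not seen elsewhere.

Section \ref{sec:notation} fixes the notation. Section \ref{sec:high} proves Theorem \ref{thm:intro} and deduces the high fidelity theorem of \cite{Bes} for \eqref{eq:P}. Section \ref{sec:complements} is not needed for these results. It treats less regular boundaries and, since counting does not give the best constant, recovers the value in \cite[Remark 4.6]{Bes} by a separate short argument.

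\section{Notation and preliminary results}\label{sec:notation}

Throughout, $n\ge1$ and $s\in(0,1)$. We write $|E|$ for the Lebesgue measure of $E$, $\chi_E$ for its characteristic function, and $B_r(x)$ for the open ball of radius $r$ centred at $x$, with $B_r:=B_r(0)$. Integrals over $\Sph$ are taken with respect to $\mathcal H^{n-1}$, and $1/\infty:=0$. We denote the first term in \eqref{eq:P} by $[Du]_s$. The substitution $y=x+h$ gives
\begin{equation}\label{eq:Ps}
\Ps(E)=[D\chi_E]_s=\frac12\int_{\R^n}\left(\int_{\R^n}|\chi_E(x+h)-\chi_E(x)|\de x\right)\frac{\de h}{|h|^{n+s}}.
\end{equation}

\begin{defn}\label{def:ball}
Let $r>0$. A set $E\in\Mn$ satisfies the \emph{$r$-ball condition} if each of $E$ and $E^c$ agrees, up to a null set, with a (possibly empty) union of open balls of radius $r$.
\end{defn}

Closed balls would give the same notion, by the Lebesgue density theorem. The two unions in the definition are disjoint, because they are open and their intersection is null. We always replace $E$ by the first of them. Then $E$ is open, and almost every point of $\R^n$ lies in a ball of radius $r$ on which $\chi_E$ is constant.

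\begin{remark}\label{rem:C11}
As is well known, a set with compact $C^{1,1}$ boundary satisfies the $r$-ball condition for some $r>0$. Indeed, by Taylor's formula and compactness there is $r>0$ such that, at each $p\in\partial E$, the two open balls of radius $r$ tangent to $\partial E$ do not meet $\partial E$. If $0<\operatorname{dist}(x,\partial E)<r$, then $x$ lies on the normal line through a nearest point $p\in\partial E$, hence in one of these balls. If $\operatorname{dist}(x,\partial E)\ge r$, then $B_r(x)$ does not meet $\partial E$. Finally, $|\partial E|=0$.
\end{remark}

The number of jumps of a sequence $a\colon\Z\to\{0,1\}$ is
\[
V(a):=\sum_{k\in\Z}|a_{k+1}-a_k|.
\]
A \emph{run} of $a$ is a maximal interval of integers on which $a$ is constant. We write $N_k(a)\in\{1,2,\dots,\infty\}$ for the cardinality of the run containing $k$.

For a Borel set $E$ and $x,h\in\R^n$, we let $N_E(x,h):=N_0(a)$, where $a_k=\chi_E(x+kh)$. The function $N_E$ is Borel and even in $h$, and for this sequence $N_k(a)=N_E(x+kh,h)$.

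\section{High fidelity}\label{sec:high}

We prove the following quantitative form of Theorem \ref{thm:intro}.

\begin{thm}\label{thm:main}
Let $E$ satisfy the $r$-ball condition, and put
\[
\Lambda_r:=\frac{1}{s(1-s)\,r^s}\int_{\Sph}|\theta_1|^{-s}\de\theta .
\]
Then
\begin{equation}\label{eq:main}
\Ps(E)\le\Ps(U)+\Lambda_r|E\Delta U|\qquad\text{for all }U\in\Mn .
\end{equation}
If moreover $E$ or $E^c$ has finite measure, then $\Ps(E)<\infty$ and, for every $\Lambda>\Lambda_r$, the set $E$ is the only solution of \eqref{eq:GP}, up to null sets.
\end{thm}

\begin{remark}
The constant $\Lambda_r$ is finite. The spherical integral equals $2$ if $n=1$. Otherwise it is a multiple of $\int_0^\pi|\cos\phi|^{-s}\sin^{n-2}\phi\de\phi$, which converges since $s<1$. By Remark \ref{rem:C11}, Theorem \ref{thm:intro} therefore holds with, say, $\Lambda(E,s)=2\Lambda_r$.
\end{remark}

We begin with sequences.

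\begin{lemma}[Counting jumps]\label{lem:discrete}
If $a,b\colon\Z\to\{0,1\}$ differ at only finitely many indices, then
\[
V(a)\le V(b)+2\sum_{k\in\Z}\frac{|a_k-b_k|}{N_k(a)}.
\]
\end{lemma}

\begin{proof}
List the runs $I_j$ of $a$ from left to right, and choose $k_j\in I_j$ minimizing $|a_k-b_k|$ over $I_j$. Then
\[
|a_{k_j}-b_{k_j}|\le\sum_{k\in I_j}\frac{|a_k-b_k|}{N_k(a)}.
\]
For a finite run this says that a minimum is at most a mean, and for an infinite run the left side is zero. Since $a$ jumps exactly once between consecutive runs, the triangle inequality gives
\[
V(a)=\sum_j|a_{k_{j+1}}-a_{k_j}|\le\sum_j|b_{k_{j+1}}-b_{k_j}|+2\sum_j|a_{k_j}-b_{k_j}|.
\]
The first sum on the right is at most $V(b)$, and the second is bounded by the previous display.
\end{proof}

Integrating the lemma gives an estimate that requires no regularity.

\begin{prop}\label{prop:weighted}
If $E,U\subseteq\R^n$ are Borel sets with $|E\Delta U|<\infty$, then
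\[
\Ps(E)\le\Ps(U)+\int_{E\Delta U}w_E(x)\de x,\qquad\text{where}\quad w_E(x):=\int_{\R^n}\frac{\de h}{N_E(x,h)\,|h|^{n+s}}.
\]
\end{prop}

\begin{proof}
Fix $h\ne0$. The translates by $h\Z$ of the slab $S:=\{x:0\le x\cdot h<|h|^2\}$ partition $\R^n$, so
\[
\int_{\R^n}g(x)\de x=\int_S\sum_{k\in\Z}g(x+kh)\de x\qquad\text{for every Borel }g\ge0.
\]
Taking $g=\chi_{E\Delta U}$, we see that for almost every $x\in S$ the sequences $a_k=\chi_E(x+kh)$ and $b_k=\chi_U(x+kh)$ differ at finitely many indices. Applying Lemma \ref{lem:discrete} to them and integrating over $S$, we obtain
\[
\int_{\R^n}|\chi_E(x+h)-\chi_E(x)|\de x\le\int_{\R^n}|\chi_U(x+h)-\chi_U(x)|\de x+2\int_{E\Delta U}\frac{\de x}{N_E(x,h)}.
\]
Multiply by $\frac12|h|^{-n-s}$, integrate in $h$, and use \eqref{eq:Ps} and Tonelli's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $U$ is Borel and $|E\Delta U|<\infty$. By Proposition \ref{prop:weighted}, inequality \eqref{eq:main} follows once we show that $w_E\le\Lambda_r$ almost everywhere.

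Almost every $x$ lies in a ball of radius $r$ on which $\chi_E$ is constant. Write this ball as $B_r(x+\rho\nu)$, with $|\nu|=1$ and $0\le\rho<r$. Since $|\rho-r/2|\le r/2$, it contains
\[
B_{r/2}\bigl(x+\tfrac r2\nu\bigr)=\{x+z:\ |z|^2<r\,z\cdot\nu\}.
\]
Let $h=t\theta$, with $t>0$ and $\theta\in\Sph$, and put $\ell:=r|\theta\cdot\nu|$. If $\theta\cdot\nu\ge0$, the inclusion shows that $\chi_E(x+kh)=\chi_E(x)$ for all integers $0\le k<\ell/t$. As $N_E$ is even in $h$, we get in all cases
\begin{equation}\label{eq:N}
N_E(x,t\theta)\ge\max\{1,\ell/t\}.
\end{equation}
Hence, if $\ell>0$,
\begin{equation}\label{eq:radial}
\int_0^\infty\frac{\de t}{N_E(x,t\theta)\,t^{1+s}}\le\frac1\ell\int_0^\ell\frac{\de t}{t^{s}}+\int_\ell^\infty\frac{\de t}{t^{1+s}}=\frac{\ell^{-s}}{s(1-s)}.
\end{equation}
Integrating over $\theta\in\Sph$ gives $w_E(x)\le\Lambda_r$, and \eqref{eq:main} is proved.

Taking $U=\emptyset$ and $U=\R^n$ in \eqref{eq:main} yields $\Ps(E)\le\Lambda_r\min\{|E|,|E^c|\}$. If this is finite, $\Lambda>\Lambda_r$ and $|E\Delta U|>0$, then
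\[
\Ps(U)+\Lambda|E\Delta U|\ge\Ps(E)+(\Lambda-\Lambda_r)|E\Delta U|>\Ps(E).\qedhere
\]
\end{proof}

The corresponding result for greyscale images, \cite[Theorem 1.3]{Bes}, follows by one more integration.

\begin{thm}[High fidelity]\label{thm:functions}
Let $f\in L^1(\R^n)$ and $r>0$, and suppose that $\{f>t\}$ satisfies the $r$-ball condition for almost every $t\in\R$. Then $f$ is the only solution of \eqref{eq:P} for every $\Lambda>\Lambda_r$.
\end{thm}

\begin{proof}
For $p,q\in\R$ we have $|p-q|=\int_\R|\chi_{(t,\infty)}(p)-\chi_{(t,\infty)}(q)|\de t$. By Tonelli's theorem, it follows that for $u\in L^1(\R^n)$
\[
[Du]_s=\int_\R\Ps(\{u>t\})\de t,\qquad \|u-f\|_{L^1}=\int_\R|\{u>t\}\Delta\{f>t\}|\de t.
\]
Applying \eqref{eq:main} to $E=\{f>t\}$, $U=\{u>t\}$ and integrating in $t$, we get
\[
[Df]_s\le[Du]_s+\Lambda_r\|u-f\|_{L^1}.
\]
The choice $u=0$ shows that $f\in W^{s,1}(\R^n)$. For $\Lambda>\Lambda_r$, any $u\ne f$ therefore has strictly larger energy than $f$.
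\end{proof}

\section{Weaker regularity and the optimal constant}\label{sec:complements}

The ball condition entered only through the length $\ell$ in \eqref{eq:N}, and shorter segments are enough.

\begin{prop}\label{prop:holder}
Theorem \ref{thm:intro} remains true if $\partial E$ is only of class $C^{1,\alpha}$, with $s<\alpha\le1$.
\end{prop}

\begin{proof}
Cover $\partial E$ by finitely many open charts in which $E=\{\varphi>0\}$, where $\varphi(y)=y_n-g(y_1,\dots,y_{n-1})$ in suitable coordinates and $g\in C^{1,\alpha}$. Then $|\nabla\varphi|\ge1$. For $r$ small, every ball $B_r(x)$ either misses $\partial E$ or lies in a chart. Decreasing $r$ if necessary, in the second case we have
\[
|\varphi(x+z)-\varphi(x)-\nabla\varphi(x)\cdot z|\le r^{-\alpha}|z|^{1+\alpha}\qquad\text{for }|z|<r.
\]
Given $x\notin\partial E$, let $\nu$ be any unit vector in the first case, and the unit vector in the direction of $\varphi(x)\nabla\varphi(x)$ in the second. If $|z|^{1+\alpha}<r^\alpha z\cdot\nu$, then $|z|<r$ and $\chi_E(x+z)=\chi_E(x)$. Thus \eqref{eq:N} and \eqref{eq:radial} hold with $\ell=r|\theta\cdot\nu|^{1/\alpha}$, and
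\[
w_E(x)\le\frac1{s(1-s)\,r^s}\int_{\Sph}|\theta_1|^{-s/\alpha}\de\theta<\infty.
\]
The rest of the proof of Theorem \ref{thm:main} is unchanged.
\end{proof}

Finally, we recover the constant of \cite[Remark 4.6]{Bes}. Only here do we need an external result, the fractional isoperimetric inequality \cite[Theorem A.1, $p=1$]{FS}: \emph{if $0<|A|<\infty$ and $B$ is a ball with $|B|=|A|$, then $\Ps(A)\ge\Ps(B)$.} The idea of adding one ball at a time is the one used by Vixie \cite[Theorem 1 and Remark 2]{Vix} for minimizers of the local model. We apply it to an arbitrary competitor.

\begin{prop}\label{prop:sharp}
Theorems \ref{thm:main} and \ref{thm:functions} hold with $\Lambda_r$ replaced by
\[
\lambda_r:=\frac{\Ps(B_r)}{|B_r|}=\frac{\Ps(B_1)}{|B_1|\,r^s},
\]
and \eqref{eq:main} fails for $E=B_r$, $U=\emptyset$ with any smaller constant.
\end{prop}

\begin{proof}
The last assertion is clear, and it suffices to prove \eqref{eq:main} with $\lambda_r$. By the isoperimetric inequality and scaling, $\Ps(A)\ge\lambda_r|A|$ whenever $|A|\le|B_r|$. Let $W\in\Mn$ and let $B$ be a ball of radius $r$. Comparing the integrands in \eqref{eq:Ps} pointwise gives $\Ps(W\cup B)+\Ps(W\cap B)\le\Ps(W)+\Ps(B)$, so
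\[
\Ps(W\cup B)\le\Ps(W)+\lambda_r|B|-\lambda_r|W\cap B|=\Ps(W)+\lambda_r|B\setminus W|.
\]
Any union $G$ of open balls of radius $r$ is the union of countably many of them. Adding these in turn and using Fatou's lemma, we obtain
\[
\Ps(W\cup G)\le\Ps(W)+\lambda_r|G\setminus W|.
\]
Apply this first with $(W,G)=((U\cup E)^c,E^c)$ and then with $(W,G)=(U,E)$. Since $\Ps$ is invariant under complementation,
\[
\Ps(E)\le\Ps(U\cup E)+\lambda_r|U\setminus E|\le\Ps(U)+\lambda_r|E\Delta U|.\qedhere
\]
\end{proof}

Uniqueness does require the strict inequality $\Lambda>\lambda_r$: for $E=B_r$ and $\Lambda=\lambda_r$, both $B_r$ and $\emptyset$ solve \eqref{eq:GP}.

\begin{thebibliography}{99}

\bibitem{AFM} E. Acerbi, N. Fusco and M. Morini, \emph{Minimality via second variation for a nonlocal isoperimetric problem}, Comm. Math. Phys. 322 (2013), 515--557.

\bibitem{All} S. Alliney, \emph{A property of the minimum vectors of a regularizing functional defined by means of the absolute norm}, IEEE Trans. Signal Process. 45 (1997), 913--917.

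\bibitem{Bes} K. Bessas, \emph{Fractional total variation denoising model with $L^1$ fidelity}, Nonlinear Anal. 222 (2022), 112926. Statement numbers refer to the arXiv version.

\bibitem{BS} K. Bessas and G. Stefani, \emph{Non-local $BV$ functions and a denoising model with $L^1$ fidelity}, Adv. Calc. Var. 18 (2025), 189--217.

\bibitem{Cab} X. Cabr\'e, \emph{Calibrations and null-Lagrangians for nonlocal perimeters and an application to the viscosity theory}, Ann. Mat. Pura Appl. 199 (2020), 1979--1995.

\bibitem{CRS} L. Caffarelli, J.-M. Roquejoffre and O. Savin, \emph{Nonlocal minimal surfaces}, Comm. Pure Appl. Math. 63 (2010), 1111--1144.

\bibitem{CMP} A. Chambolle, M. Morini and M. Ponsiglione, \emph{Nonlocal curvature flows}, Arch. Ration. Mech. Anal. 218 (2015), 1263--1329.

\bibitem{CE} T. F. Chan and S. Esedo\={g}lu, \emph{Aspects of total variation regularized $L^1$ function approximation}, SIAM J. Appl. Math. 65 (2005), 1817--1837.

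\bibitem{FS} R. L. Frank and R. Seiringer, \emph{Non-linear ground state representations and sharp Hardy inequalities}, J. Funct. Anal. 255 (2008), 3407--3430.

\bibitem{Gob} M. Gobbino, \emph{Finite difference approximation of the Mumford--Shah functional}, Comm. Pure Appl. Math. 51 (1998), 197--228.

\bibitem{LS} M. Loss and C. Sloane, \emph{Hardy inequalities for fractional integrals on general domains}, J. Funct. Anal. 259 (2010), 1369--1379.

\bibitem{NP} M. Novaga and E. Paolini, \emph{Fractional minimality of the Simons cone for $s$ close to $1$}, arXiv:2611.32338 (2026).

\bibitem{Pag} V. Pagliari, \emph{Halfspaces minimise nonlocal perimeter: a proof via calibrations}, Ann. Mat. Pura Appl. 199 (2020), 1685--1696.

\bibitem{ROF} L. I. Rudin, S. Osher and E. Fatemi, \emph{Nonlinear total variation based noise removal algorithms}, Phys. D 60 (1992), 259--268.

\bibitem{Vix} K. R. Vixie, \emph{Some properties of minimizers for the Chan--Esedo\={g}lu $L^1$TV functional}, arXiv:0710.3980 (2007).

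\end{thebibliography}

\end{document}
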